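\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newcommand{\PP}{\mathbf P}
\newcommand{\G}{\mathbf G}
\newcommand{\C}{\mathbf C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Sym}{\operatorname{Sym}}

\title{On $n$-folds covered by a family of lines\\ of dimension at least $2n-5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the projective varieties of dimension $n$, with arbitrary singularities and codimension, that are covered by a family of lines of dimension at least $2n-5$. Such a variety is swept out by subvarieties which contain the lines and are birational projections of the members of a short list: linear spaces, quadrics, del Pezzo varieties of degree at most $6$, the varieties of genus at most $10$ in Mukai's list (cones being allowed), and linear sections of cones over $\Sym^2\PP^3$.
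\end{abstract}

\section*{Introduction}

Varieties with many lines arise as unions of multisecant lines, as dual varieties, and as loci swept out by the lines of a hypersurface. In these situations they are usually singular, and often neither normal nor linearly normal. A useful classification must therefore avoid hypotheses of this kind.

The problem goes back to B.~Segre \cite{Se}, who proved:

\smallskip
{\it a family of lines covering an $n$-fold has dimension at most $2n-2$, with equality only for $\PP^n$; in dimension $2n-3$ one finds only quadrics and scrolls in $\PP^{n-1}$'s.}
\smallskip

The next case, dimension $2n-4$, was studied by Togliatti, Bompiani and Baldassarri. Rogora \cite{Ro} settled it in codimension greater than two. Mezzetti and Portelli \cite{MP} treated threefolds with generically reduced Fano scheme, and found that, apart from scrolls and quadric bundles, they are projections of Fano threefolds of index two. Their bound on the number of lines through a point was extended to all dimensions by Landsberg \cite{La}. Landsberg and Robles \cite{LR} obtained partial results in codimension two, leaving hypersurfaces aside. We know of no classification in dimension $2n-5$ without assumptions on the singularities.

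Here we settle both cases for every $n$. Let $X\subset\PP^N$ be a variety of dimension $n$ and let $\Sigma$ be an irreducible family of lines covering $X$. The points that can be reached from a general point by chains of general lines of $\Sigma$ fill a subvariety, which we call a \emph{leaf}. The leaves are the fibres of a rational map. They contain the general lines of $\Sigma$, so it is the leaves that have to be classified. For a scroll they are linear spaces, and for a quadric bundle they are quadrics.

\begin{thm}\label{main}
Let $X\subset\PP^N$ be a complex projective variety of dimension $n$. Let $\Sigma$ be an irreducible family of lines covering $X$, of maximal dimension among such families, and write $\dim\Sigma=n+d-3$. Assume $\dim\Sigma\ge 2n-5$. Then a general leaf has dimension $m$ with $d-1\le m\le d+2$, and it is a birational projection of one of the following varieties, its general lines being images of lines:
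\begin{enumerate}
\item $m=d-1$: a linear space;
\item $m=d$: a quadric;
\item $m=d+1$: a cubic hypersurface, a complete intersection of two quadrics, a linear section of a cone over $\G(1,4)$ or, only if $m<n$, a del Pezzo variety of degree $6$;
\item $m=d+2=n$: a complete intersection of type $(4)$, $(2,3)$ or $(2,2,2)$, or a quadric section of a linear section of a cone over $\G(1,4)$;
\item $m=d+2=n$: a linear section of a cone over the spinor tenfold in $\PP^{15}$, the Grassmannian $\G(1,5)\subset\PP^{14}$, the Lagrangian Grassmannian $LG(3,6)\subset\PP^{13}$, or the adjoint variety of $G_2$ in $\PP^{13}$;
\item $m=d+2=n$: a linear section of a cone over the variety $\Sym^2\PP^3\subset\PP^9$ of quadrics of rank at most two.
\end{enumerate}
In particular the leaves have degree at most $18$.
\end{thm}

All these types occur. The smooth members of Picard number one are their own leaves. Sextic leaves appear in $(\PP^1)^3$-bundles over an irrational curve whose monodromy permutes the factors cyclically. For the last type see Example \ref{reye}.

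For $n=3$ we recover the first three cases of \cite[Theorem 0.1]{MP}, with no reducedness assumption. In their other two cases each single family of lines makes $X$ a scroll. Cases 4 and 5 form Mukai's list of prime Fano manifolds of coindex three and dimension at least four with very ample polarization. Case 6 has no smooth counterpart: its surface sections are birational to Enriques surfaces. In dimension $2n-6$ the pattern breaks down (Example \ref{next}), and we do not treat that case.

Mukai's classification has been proved for factorial terminal singularities by Bayer, Kuznetsov and Macr\`i \cite{BKM}. Our varieties need not have such singularities. What replaces factoriality is that a hyperplane section cannot be a sum of two moving divisors. This condition was introduced by Mukai \cite{M3}; we use his idea, but not the results announced there.

The paper is organized as follows. In \S\,1 we show that every leaf is a projection of a maximal one, which we call saturated, and we prove two lemmas on passing from a linear section to the whole variety. In \S\,2 adjunction theory shows that $K+dH$ is torsion on a saturated leaf. In \S\,3 we bound the degree by a local computation with the vector fields tangent to the lines. There remain two cases, according as the surface sections are K3 or Enriques surfaces. They are treated in \S\,4 and \S\,5.

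\bigskip
\noindent{\bf Notations, general assumptions and conventions}

\begin{enumerate}
\item Varieties are integral and defined over $\C$, and are considered inside their linear span. The hyperplane class is $H$, and its pull-back to a birational model is $L$. The centre of a projection may meet the variety. The vertex of a cone may be empty. Sections have the expected dimension. We use the basic theorems of \cite{KM} freely.

\item A \emph{system of lines} $\Sigma$ on an $m$-fold $Y$ is a finite union of irreducible covering families, each of the maximal possible dimension $m+d-3$. So the lines through a general point of $Y$ depend on $d-2$ parameters.

\item The letter $\ell$ denotes a general line of any component of $\Sigma$, or its strict transform. On a smooth model $\ell$ is free, misses any given subset of codimension two, and has $K\cdot\ell=-d$. Hence on a terminal model $K\cdot\ell\le -d$, with equality if and only if $\ell$ lies in the smooth locus.

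\item A \emph{first integral} is a non-constant rational function which is constant on every $\ell$. We say that $Y$ is \emph{connected} if it has no first integral.

\item A \emph{del Pezzo} (resp.\ \emph{Mukai}) variety is an arithmetically Cohen--Macaulay $m$-fold with canonical Gorenstein singularities and $-K=(m-1)H$ (resp.\ $(m-2)H$).
\end{enumerate}

\section{Preliminary results}

\begin{lemma}\label{leaves}
Let $\Sigma$ be a system of lines on $X$. There is a rational map on $X$, constant on every $\ell$, whose general fibre $Y$ is irreducible and has the following properties. The lines of $\Sigma$ covering $Y$ form a system with the same $d$. Two general points of $Y$ are joined by a chain of at most $\dim Y$ general lines. The distribution spanned by the lines generates $T_Y$ under brackets at a general point.
\end{lemma}

\begin{proof}
This is standard (cf.\ \cite[IV.4]{Ko}). Work over the open set where the evaluation map of $\Sigma$ is flat. Among the irreducible families of chains starting at a general point $x$, choose one whose end points sweep out a variety $Y_x$ of maximal dimension. Adding a line does not enlarge $Y_x$, so $Y_x$ contains all lines of $\Sigma$ through its points in this open set. It is the smallest subvariety through $x$ with this property. Hence it is reached in at most $\dim Y_x$ steps, and $Y_y=Y_x$ for general $y\in Y_x$. The map is $x\mapsto Y_x$. A larger covering family on the general $Y_x$ would give one on $X$.

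By sliding the vertices towards $x$ we see that each family of chains has an open subset of chains with vertices close to $x$. Their end points lie in the integral manifold through $x$ of the foliation generated by the lines. This gives the last assertion.
\end{proof}

Thus the leaves are connected, and a connected variety $Y$ is rationally connected. We shall often use the following two remarks about a connected $Y$.
\begin{itemize}
\item[(C1)] If $D$ is a $\mathbf Q$-Cartier Weil divisor on a normal model and $D\cdot\ell<1$ for every $\ell$, then $h^0(D)\le1$. Indeed, on a resolution the moving part of $|D|$ has degree zero on $\ell$.
\item[(C2)] If $\Sigma$ is irreducible, $\ell$ misses any given linear space of codimension at least two in the span of $Y$. Otherwise the projection from this space gives a first integral.
\end{itemize}

\begin{lemma}\label{linear}
Let $Y$ be connected, with $\Sigma$ irreducible and $m=d+2$. A line contained in a general surface section of $Y$ is the section of a linear space $\Lambda\subset Y$ of dimension $m-1$, and $\ell\cap\Lambda=\emptyset$.
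\end{lemma}

\begin{proof}
The line moves in a family of dimension at least $2m-4>\dim\Sigma$. This family cannot cover $Y$, so by Segre's bound it sweeps out a $\PP^{m-1}$. Now apply (C2).
\end{proof}

We call a connected variety \emph{saturated} if every rational section of $\cO(1)$ which is regular along every $\ell$, on a smooth model, is a linear form. The choice of the model is irrelevant.

\begin{lemma}\label{sat}
A connected variety $Y$ is a birational projection of a saturated one, to which $\Sigma$ lifts as a system of lines with the same $d$.
\end{lemma}

\begin{proof}
Let $V$ be the space of rational sections regular along every $\ell$. A finite-dimensional subspace containing the linear forms maps $Y$ birationally onto a variety $Y'$, and maps each $\ell$ to a line. A covering family of lines on $Y'$ projects to one on $Y$, so $d$ is unchanged. By smoothing chains, two general points of $Y'$ lie on an irreducible curve of degree at most $m$. Hence $\deg Y'\le m^m$ \cite[V.2]{Ko}, and $\dim V\le m^m+m$. The image of $Y$ by $V$ is saturated.
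\end{proof}

\begin{lemma}\label{lift}
Let $Z$ be normal and projective, $L$ an ample Cartier divisor and $\cD$ a reflexive sheaf of rank one. Let $W$, with $\dim W\ge2$, be cut out by successive members of $|L|$. Suppose that all the partial intersections are normal and that $\cD$ stays reflexive on them. If $H^1(W,\cD(-i))=0$ for all $i\ge1$, then $H^0(Z,\cD)\to H^0(W,\cD)$ is surjective.
\end{lemma}

\begin{proof}
Let $W'$ be the partial intersection preceding $W$. For $i\ge1$ the map $H^1(W',\cD(-i-1))\to H^1(W',\cD(-i))$ is surjective. These groups vanish for $i\gg0$ by the lemma of Enriques--Severi--Zariski, hence for all $i\ge1$. Now use induction.
\end{proof}

Normality and reflexivity hold for general members of a linear system, away from its base locus.

The next lemma is a form of the usual deformation argument for extensions (cf.\ \cite{Wa}).

\begin{lemma}\label{ext}
Let $W$ be a complete intersection in $M\subset\PP^r$, where either
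\begin{itemize}
\item[(a)] $W$ is a surface and $M$ is $v_3(\PP^2)$, $v_2(\PP^3)$ or the adjoint variety of $G_2$; or
\item[(b)] $W$ is a curve and $M$ is $\G(1,4)$, $\G(1,5)$, $LG(3,6)$ or the spinor tenfold.
\end{itemize}
An arithmetically Cohen--Macaulay variety $Y$ with linear section $W$ is a complete intersection of the same type in a cone over $M$. The same holds if the linear section is a quadric section, missing the vertex, of the cone over $W$ with vertex a point.
\end{lemma}

\begin{proof}
Let $R_M=P/I$, $R_W$ and $R_Y$ be the homogeneous coordinate rings, and put
\[
T^1=\operatorname{coker}\bigl(\operatorname{Der}(P,R_W)\to\operatorname{Hom}(I/I^2,R_W)\bigr).
\]
Consider the sequences
\[
0\to\cO_M\to\cT\to T_M\to0,\qquad 0\to\cT\to\cO_M(1)^{r+1}\to N_M\to0 .
\]
Then $T^1$ is the cokernel of $H^0_*(W,\cO(1))^{r+1}\to H^0_*(W,N_M)$. We claim that $T^1=0$.

The bundle $\cT$ has no intermediate cohomology. For a Veronese variety it is a sum of line bundles. In the other cases Bott's theorem shows that the only intermediate cohomology of the twists of $T_M$ is $H^{\dim M-1}(T_M\otimes K_M)=H^1(\Omega_M)^*$, and this injects into $H^{\dim M}(K_M)$. (For $G_2$, apply it to the contact distribution $D$; the class in $H^1(D(-1))$ is cancelled by $H^0((T_M/D)(-1))$.) This proves the claim in case (a).

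In case (b), $H^0(\Omega_M(t))$ is zero for $t\le1$ and is an irreducible representation for $t\ge2$. So $H^0_*(\cO_M(-1))^{r+1}\to H^0_*(\cT^*)$ is surjective. Hence $N_M$ has no intermediate cohomology either, its twisted sections on $W$ extend to $M$, and the claim follows.

Write $R_W=R_Y/\mathfrak t$, where $\mathfrak t$ is generated by a regular sequence $t_1,\dots,t_s$ of linear forms. The obstruction to lifting a graded homomorphism $R_M\to R_Y/\mathfrak t^k$ to $R_Y/\mathfrak t^{k+1}$ lies in a sum of copies of $T^1$. So $R_M\to R_W$ lifts to $R_Y$, and $R_M[t_1,\dots,t_s]\to R_Y$ is surjective. Since $R_Y$ is flat over $\C[t_1,\dots,t_s]$, the kernel is generated by lifts of the equations of $W$ in $M$. For the last assertion the proof is the same, because the ring of the quadric section is $R_W\oplus R_W(-1)$ as an $R_M$-module.
\end{proof}

\section{The canonical class of a saturated variety}

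\begin{thm}\label{adj}
Let $Y$ be saturated, of dimension $m$.
\begin{itemize}
\item[(i)] If $m=d+1$, then $Y$ is a del Pezzo variety.
\item[(ii)] Let $m=d+2$, $\deg Y\ge5$, and let $\Sigma$ be irreducible. Then $Y$ is the image of a birational morphism from a terminal variety $Z$ on which $K+dL$ has order one or two, and $\ell$ lies in the smooth locus of $Z$. If the order is one, $Y$ is a Mukai variety. If it is two, the general surface section of $Z$ is an Enriques surface.
\end{itemize}
\end{thm}

We shall use the theorem of Andreatta and Tasin \cite[Theorem 1.1 and its proof]{AT}:

\smallskip
{\it Let $Z$ be a $\mathbf Q$-factorial terminal $m$-fold and $L$ a Cartier divisor. Let $f\colon Z\to Z_1$ be the birational contraction of an extremal ray on which $L$ is positive and $K+(m-2)L$ is negative. Then $f$ is the blow-up of a smooth point with weights $(1,1,b,\dots,b)$. If $E$ is the exceptional divisor, then $K_Z=f^*K_{Z_1}+((m-2)b+1)E$ and $L=f^*L_1-bE$, with $L_1$ Cartier.}
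\smallskip

(In \cite{AT} $L$ is ample, which can be arranged by adding a pull-back from $Z_1$.)

We work with pairs $(Z,L)$ having the following properties:
\begin{itemize}
\item $Z$ is $\mathbf Q$-factorial and terminal, $L$ is Cartier, and $|L|$ maps $Z$ birationally onto $Y$;
\item $|L|$ has finitely many base points; they are smooth points of $Z$, they are not on $\ell$, and $m-2$ general members of $|L|$ are transversal there;
\item $K\cdot\gamma\ge0$ for every curve $\gamma$ with $L\cdot\gamma=0$.
\end{itemize}
A minimal model over $Y$ of a resolution \cite{BCHM} is such a pair. Put $A=K+dL$, so that $A\cdot\ell\le0$. The intersection $S$ of $m-2$ general members of $|L|$ is a smooth irreducible surface in the smooth locus of $Z$. The Koszul complex and Kawamata--Viehweg vanishing give $q(S)=0$. They also show that $H^0(Z,D)\to H^0(S,D)$ is surjective if $D=L$, or if $D-K-(m-2)L$ is nef and big.

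\begin{lemma}\label{key}
Let $m=d+2$, so that $A|_S=K_S$. Assume that $K_S+L$ is nef and big, $K_S\cdot L<0$, $K_S^2\ge0$ and $A\cdot\ell>-1$. Then $K_S^2=0$ and $A\cdot\ell<0$.
\end{lemma}

\begin{proof}
Let $D$ be $-A$ or $L-A$, and suppose that $H^1(S,D-iL)=0$ for all $i\ge1$. We claim that the sections of $D|_S$ extend to $Z$. As $L$ has finite base locus, it is semiample; let $\pi\colon Z\to\overline Z$ be the associated contraction. The vanishing passes to $\pi_*\cO_S(D-iL)$ and to its reflexive hull. So Lemma \ref{lift} extends the sections to $\overline Z$. Since $-D$ is $\pi$-nef, the extensions are regular on $Z$ by the negativity lemma.

By duality and vanishing, the claim applies to $-A$. Riemann--Roch gives $h^0(-K_S)\ge K_S^2+1$, while $h^0(-A)\le1$ by (C1). Therefore $K_S^2=0$, $h^0(-A)=1$ and $h^1(-K_S)=0$. Now the claim applies to $L-A$ too.

Suppose $A\cdot\ell=0$. The member of $|-A|$ is then disjoint from $\ell$. By saturation it is a fixed part of $|L-A|$, so $h^0(S,L-K_S)=h^0(S,L)$. But $L$ is non-special on a curve section, because $K_S\cdot L<0$. Hence
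\[
h^0(S,L)=\chi(L)<\chi(L)-K_S\cdot L=\chi(L-K_S)\le h^0(S,L-K_S),
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{adj}]
Let $\tau\ge d$ be the least number such that $N=K+\tau L$ is nef. Then $N$ is semiample. In the first three steps we assume $\tau>d$. By the cone theorem there is then an extremal ray on which $N$ vanishes and $L$ is positive.

\smallskip
\noindent{\bf Step 1.} {\sl $N$ is big.}

The ray is birational, so \cite{AT} applies. It gives $\tau=m-2+1/b$, whence $m=d+2$ and $\Sigma$ is irreducible. Let $y=f(E)$.

Suppose that $\ell\cap E=\emptyset$. Then $(Z_1,L_1)$ is again a pair of our type. Indeed $H^0(L_1)=H^0(L)$ by saturation, so $y$ is a base point and no $L_1$-trivial curve contains it. The system cut by $|L|$ on $E=\PP(1,1,b,\dots,b)$ is contained in $|\cO(b)|$. It has finitely many base points, none of them singular for $Z$. So $m-2$ general members have independent differentials at $y$. We replace $Z$ by $Z_1$ and start again. This can happen only finitely many times.

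Suppose now that $\ell$ meets $E$. The nef and big divisor $P=bN=L+bA$ is a pull-back from $Z_1$. As $(P-E)\cdot\ell<1$, (C1) gives $h^0(P)\le2$. Since $P-A=((b-1)P+L)/b$ is nef and big, we obtain on $S$
\[
2\ge h^0(S,P)=\chi(\cO_S)+\frac{(b-1)P^2+P\cdot L}{2b}.
\]
Both terms on the right are positive integers, so $h^0(P)=2$ and $(b-1)P^2+P\cdot L=2b$. From $L^2\ge5$ and the index theorem we get $P\cdot L\ge3$. Therefore $b\ge2$, $P^2=1$ and $P\cdot K_S=-1$. Then $L^2=1+2b+b^2K_S^2\ge5$ gives $K_S^2\ge0$. Moreover $K_S\cdot L=-1-bK_S^2<0$, and $K_S+L$ is nef and big. Finally, on $Z_1$ a member of $|P|$ passes through the smooth point $y\in\ell$. So $P\cdot\ell\ge1$, that is $A\cdot\ell=0$. This contradicts Lemma \ref{key}.

\smallskip
\noindent{\bf Step 2.} {\sl $N$ is not big, and $\tau>e-1$, where $e$ is the dimension of a general fibre $F$ of the morphism defined by $N$.}

By adjunction the curve sections of $F$ are smooth and rational, and $(\tau-e+1)L^e\cdot F=2$. So the complete system of $L|_F$ maps $F$ onto a variety of minimal degree. If this is $\PP^e$, then $\tau=e+1$, and counting the lines through a point gives $e-1\le d-2$. If it is a quadric or a scroll, then $\tau\le e$ and $e-2\le d-2$. Both contradict $\tau>d$.

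So it is a cone over the Veronese surface, and $\tau=e-\frac12$. Such a cone is not connected, hence $e<m$. Then $e=m-1=d+1$, and the base of the fibration is $\PP^1$. Write $2N=L+2A\equiv\beta F$. The surface $S$ is fibred in rational curves and so has a section; hence $\beta$ is a positive integer. We have $F\cdot\ell\ge1$ and $(L+2A)\cdot\ell\le1$, so $\beta=1$ and $A\cdot\ell=0$. On $S$ we get $L^2=8+4K_S^2\ge5$, whence $K_S^2\ge0$ and $K_S\cdot L=-2-2K_S^2<0$. Also $K_S+L=N+\frac12L$ is nef and big. This contradicts Lemma \ref{key}.

\smallskip
\noindent{\bf Step 3.} {\sl $N$ is not big, and $\tau\le e-1$.}

Now $e=m=d+2$ and $-A\equiv(\tau-d)L$. Lemma \ref{key} excludes $\tau<d+1$, so $-K\equiv(m-1)L$.

This relation implies that $Y$ is a del Pezzo variety. Indeed, $S$ is a weak del Pezzo surface with birational anticanonical map. The cyclic cover defined by the torsion class $K+(m-1)L$ is \'etale and connected over $S$, so this class is zero. The ring $\bigoplus H^0(Z,kL)$ is Cohen--Macaulay by vanishing. It is generated in degree one, because the anticanonical ring of $S$ is.

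If $S$ has a $(-1)$-curve, Lemma \ref{linear} gives a linear divisor $\Lambda\subset Y$ disjoint from $\ell$. As in \cite{KuM}, the sequence
\[
0\to\cO_Y(1)\to\mathcal Hom(\cI_\Lambda,\cO_Y(1))\to\cO_\Lambda\to0
\]
gives a rational section of $\cO(1)$ which is regular outside $\Lambda$ and is not a linear form. This contradicts saturation.

Otherwise $S$ is $\PP^2$, $\mathbf F_0$ or $\mathbf F_2$, and its image is $v_3(\PP^2)$ or a hyperplane section of $v_2(\PP^3)$. By Lemma \ref{ext}, $Y$ has a non-constant linear projection into one of these Veronese varieties. They contain no lines, so $Y$ is not connected.

\smallskip
\noindent{\bf Step 4.} {\sl Conclusion.}

We have reached a pair with $\tau=d$. Then $A\cdot\ell=0$, so $\ell$ lies in the smooth locus, and the semiample divisor $A$ is torsion by (C1). If $m=d+1$ we conclude as at the beginning of Step 3.

If $m=d+2$, then $S$ is a K3 or an Enriques surface. On these surfaces a complete, nef and birational system has no base points \cite{SD,CD}. So $|L|$ has none on $Z$. The cyclic cover defined by $A$ is \'etale and connected over $S$, so $A$ has order one or two respectively. In the K3 case $\bigoplus H^0(Z,kL)$ is Cohen--Macaulay, and it is generated in degree one by Noether's theorem on canonical curves.
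\end{proof}

\begin{example}\label{next}
The theorem has no analogue for $m=d+3$. Blow up $\PP^6$ along a rational normal sextic. Let $h$ be the hyperplane class, $E$ the exceptional divisor, and $Y$ the image by $L=2h-E$. A covering curve with $L\cdot\gamma=1$ has $-K\cdot\gamma=4-h\cdot\gamma$. So the lines meeting the sextic give a system on $Y$ with $d=3$, of dimension $2m-6$. No non-zero multiple of $h-E$ is effective, so $Y$ is connected and saturated. But $K+3L=E-h$ is not even pseudoeffective.
\end{example}

\section{Bounds for the degree}

In this section $Y$ is a connected del Pezzo or Mukai variety, with $m=d+1$ or $m=d+2$ respectively. Let $T$ be a very general linear section of dimension $k=m-d+2$, so that $k=3$ or $4$. Through a general point $x\in T$ pass finitely many lines of $\Sigma$ contained in $T$. Their number $\mu$ is the degree of the cone of lines of $\Sigma$ through $x$, and each of them is a very general line of its component.

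We call $\Sigma$ \emph{transitive} if it is irreducible, or has two components exchanged by an automorphism of $Y$. For each component the triples $(T,x,\ell)$ form an irreducible variety. So, if $\Sigma$ is transitive, \emph{no line is distinguished}: an intrinsic algebraic condition satisfied by one of the $\mu$ lines is satisfied by all.

\begin{thm}\label{deg}
\begin{itemize}
\item[(i)] If $k=3$, then $\deg Y\le6$, and $\deg Y\le5$ if $\Sigma$ is irreducible.
\item[(ii)] Let $k=4$, $\deg Y>18$, and let $\Sigma$ be transitive. Then $\deg Y=20$, $\mu=2$, $T$ is connected and $\Sigma$ has two components.
\end{itemize}
\end{thm}

The proof rests on two lemmas. The first uses the weighted symbols of Morimoto \cite{Mo}.

\begin{lemma}\label{local}
Let $e_1,\dots,e_\mu$ be pairwise independent vector fields near a general point of a manifold of dimension $k=3$ or $4$, generating the tangent bundle under brackets. If $k=4$, assume that none of their directions is distinguished. Put $\nu_3=8$ and $\nu_4=14$.
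\begin{itemize}
\item[(i)] The space $V$ of solutions of $e_1^2f=\dots=e_\mu^2f=0$ has dimension at most $2^k$. Suppose $\dim V\ge\nu_k$. Then either $\mu=2$ and $\dim V=\nu_k$, or $\mu=k$, the $e_i$ are independent, and any two of them span an integrable distribution.
\item[(ii)] Let $k=4$ and $\mu=2$. The solutions of $e_1f=e_2^2f=0$ form a space of dimension at most $4$. In case of equality their differentials span the annihilator of $e_1$.
\end{itemize}
\end{lemma}

We apply this as follows. Let $D$ be a divisor on a smooth model of $T$, with degree $0$ or $1$ on each line, and let $s_0$ be a non-zero section. Choose $e_i$ along the lines. In degree one, scale it to be a translation of the affine line $\ell\setminus\{s_0=0\}$. Then every quotient $s/s_0$ is killed by $e_i$ or by $e_i^2$ respectively.

\begin{lemma}\label{proj}
Let $W$ be a very general linear section of $Y$, with $\dim W\ge3$, or $\dim W=2$ and $Y$ Mukai. Then $\Cl(Y)=\Cl(W)$, and for every prime divisor $G\subset W$ the map $H^0(Y,H-G)\to H^0(W,\cI_G(1))$ is surjective.
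\end{lemma}

Thus the projection of $W$ from the span of $G$ extends to $Y$, by one of countably many complete linear systems. If it contracts a general line of $W$, the extension contracts the general line of the corresponding component of $\Sigma$.

\begin{proof}[Proof of Theorem \ref{deg}]
We have $h^0(T,H)=\deg Y+2$ if $k=3$, and $h^0(T,H)=\frac12\deg Y+4$ if $k=4$. So we may assume $h^0(T,H)\ge\nu_k$.

\smallskip
\noindent{\bf Step 1.} {\sl We have $\mu\ge2$. If $\mu=2$, the cone of lines through $x$ is a union of two linear spaces $\Lambda_1(x)$, $\Lambda_2(x)$.}

A linear component of the cone at $x$ is also a component of the cone at its general point, because the deformations of $\ell$ stay in $\Sigma$. So for $\mu=1$ the leaves of $Y$ would have dimension $d-1$.

An irreducible quadric cone would span a distribution $\cD$ of rank $d<m$. The lines of a one-parameter family through a fixed point sweep out an integral surface of $\cD$. Hence the bracket $\bigwedge^2\cD\to T_Y/\cD$ vanishes on the planes tangent to the cone; this argument is due to Hwang and Mok \cite{HM}. For a quadric these planes span $\bigwedge^2\cD$. So $\cD$ would be integrable, against Lemma \ref{leaves}.

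\smallskip
\noindent{\bf Step 2.} {\sl $T$ is connected.}

Suppose that the leaves of $T$ are surfaces. They are doubly ruled, hence smooth quadrics, and $\mu=2$. Put $u=\dim\Lambda_1(x)\cap\Lambda_2(x)$. If $u=d-2$, the two spaces span a distribution of rank $d$ whose bracket vanishes on a general plane. This is impossible. If $u<d-2$, take general points $y\in\Lambda_1(x)\cap T$ and $z\in\Lambda_2(x)\cap T$. The quadric through $x$ contains a point of $\Lambda_2(y)\cap\Lambda_1(z)$ outside the plane $xyz$. But a general linear space of codimension $d-2$ through this plane meets a fixed $\PP^u$ only inside the plane.

Suppose now that $k=4$ and that a general leaf $G$ of $T$ is a threefold. By Lemma \ref{local} it spans at most a $\PP^7$, so $h^0(\cI_G(1))\ge6$. By Lemma \ref{proj} the projection from its span does not contract the general lines of all the families on $T$. By transitivity it contracts none. So the moving part $G'$ of a general hyperplane section through $G$ is prime and meets all of them. Since $G$ moves in a linear pencil, $h^0(\cI_{G'}(1))\ge2$. The projection from the span of $G'$ extends to $Y$ and gives a first integral, a contradiction.

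Lemma \ref{local} now applies to $T$. It gives $\deg Y\le6$ for $k=3$, and leaves two possibilities.

\smallskip
\noindent{\bf Step 3.} {\sl If $\mu=k$, then $\Sigma$ has at least $k$ components.}

There are local coordinates $x_1,\dots,x_k$ on $T$ whose coordinate curves are the lines. The coordinate surfaces are smooth quadrics, so $x_i$ can be chosen to be a projective coordinate on all the lines of the $i$-th family. The parametrization is then rational of degree one in each variable. Hence $T$ is a projection of the Segre variety $(\PP^1)^k$. The projection is birational, because $\deg T>k!/2$.

The linear forms vanishing on $G=\{x_i=c\}$ form a space of dimension at least $\nu_k-2^{k-1}>2^{k-2}$. So the projection from the span of $G$ contracts the $i$-th family and no other. By Lemma \ref{proj} the $k$ families lie in distinct components of $\Sigma$.

\smallskip
\noindent{\bf Step 4.} {\sl If $\mu=2$, then $\Sigma$ is reducible.}

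Otherwise the pairs $(x,\Lambda_i(x))$ form an irreducible double cover of $Y$. It stays irreducible over $T$ by Bertini's theorem; let $\widehat T$ be a smooth model of this restriction. The lines lift to the fibres of two rational $\PP^1$-fibrations of $\widehat T$, which is rationally connected. On these fibres $K+3L$ has degree one, so $h^0(\widehat T,K+3L)\le\nu_k$ by Lemma \ref{local}.

Let $\widehat C$ be a curve section. By vanishing, $H^0(K+3L)$ surjects onto $H^0(K_{\widehat C}+(4-k)L)$. For $k=3$ the curve $\widehat C$ doubly covers an elliptic sextic, and this space has dimension at least $12$. For $k=4$ it doubly covers a curve of genus $11$, and the dimension is at least $21$. Both are contradictions.
\end{proof}

\begin{proof}[Proof of Lemma \ref{local}]
Filter the vector fields by the number of brackets of the $e_i$ needed to produce them, and let $\mathfrak n$ be the associated graded Lie algebra at the point. Evaluation of differential operators at the point spans $V^*$. Filtering by the length of words in the $e_i$, we see that $\operatorname{gr}V^*$ is a quotient of
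\[
Q=U(\mathfrak n)\Big/\sum_iU(\mathfrak n)e_i^2 .
\]
Let $r=\dim\mathfrak n_1\ge2$.

\smallskip
\noindent{\sl The case $r=k$.} Here $Q$ is a quotient of $\C[e_1,\dots,e_k]/(e_i^2)$, of dimension $2^k$. If $\mu>k$, a further quadratic relation lowers the dimension to at most $6$ or $12$. Let $\mu=k$ and $[e_i,e_j]=\sum c_{ij}^le_l$. The operator $[e_i^2,e_j^2]$ kills $V$ and has symbol $4e_ie_j\sum_lc_{ij}^le_l$. If all these cubic relations vanish, every pair is integrable. If one does not and $k=3$, then $\dim V\le7$. If $k=4$, two independent relations give $\dim V\le1+4+6+2$. A single relation involves one or two of the four squarefree cubic monomials, and so would distinguish some directions.

\smallskip
\noindent{\sl The case $r=k-1$.} Now $\mathfrak n=\mathfrak n_1\oplus\C z$. No $e_i$ is central; for $k=4$ this is because the central direction in $\mathfrak n_1$ is unique. Let $e,f$ be two of the $e_i$, scaled so that $[e,f]=z$. In $Q$ we have
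\[
0=e^2f^2=2z(2fe+z),
\]
and multiplying on the left by $e$ gives $z^2e=0$. Hence $\dim z^2Q\le1$. Put $R=Q/zQ$, a commutative ring. Then $zQ/z^2Q$ is a quotient of $R'=R/(e_ie_j:[e_i,e_j]\ne0)$, and
\[
\dim Q\le\dim R+\dim R'+1 .
\]
For $k=3$ this is $4+3+1$ if $\mu=2$, and at most $3+3+1$ otherwise. For $k=4$ and $\mu\ge4$ it is at most $6+6+1$. For $k=4$ and $\mu=3$ at most one pair commutes, and such a pair would distinguish the third direction. So the bound is $8+4+1$.

\smallskip
\noindent{\sl The case $r=2$, $k=4$.} Now $\mathfrak n=\mathfrak n_1\oplus\C z\oplus\C u$, with $z=[e_1,e_2]$. Exactly one direction in $\mathfrak n_1$ commutes with $z$, so no $e_i$ does, and we may assume $[e_1,z]=[e_2,z]=u$. By the previous case $Q/uQ$ has graded dimensions at most $1,2,2,2,1$, and its part of degree three is spanned by $ze_1,ze_2$. In $Q$ we have
\[
0=e_1^4e_2^2=6u(4ze_1+u),
\]
and multiplying by $e_1$ gives $u^2e_1=0$. The same holds for $e_2$. Thus $\dim uQ/u^2Q\le5$ and $\dim u^2Q\le1$. So $\dim Q\le8+5+1$, and $\dim Q\le 7+5+1$ if $\mu>2$. This proves (i).

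For (ii), use the quotient of $U(\mathfrak n)$ by the left ideal generated by $e_1$ and $e_2^2$. There $0=e_1e_2^2=2ze_2+u$, and multiplying by $e_2$ gives $ue_2=0$. So the quotient is spanned by $1,e_2,z,u$. In case of equality the vectors $e_2,z,u$ give independent functionals on the solutions.
\end{proof}

\begin{proof}[Proof of Lemma \ref{proj}]
Ravindra and Srinivas proved that a normal projective variety has the same class group as a very general hyperplane section if its dimension is at least four \cite{RS1}, or if it is a threefold with $K+H$ globally generated \cite{RS2}. This gives the first assertion. As $\Cl(Y)$ is countable, all reflexive sheaves of rank one stay reflexive on very general sections. Since $G$ is integral and $W$ is arithmetically Cohen--Macaulay, $H^1(W,\cI_G(t))=0$ for $t\le0$. Now apply Lemma \ref{lift}.
\end{proof}

We can now dispose of the first cases of Theorem \ref{main}. Let $Y$ be a general leaf. As $d\ge n-2$, we have $d-1\le m\le d+2$. If $m=n$, in particular if $m=d+2$, the system on $Y$ is irreducible.

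If $m=d-1$, then $Y$ is linear. If $m=d$, a general surface section has $\mu\ge2$, as in Step 1, so $Y$ is a quadric. In the other cases we may assume that $Y$ is saturated, by Lemma \ref{sat}. If $m=d+1$, Theorems \ref{adj} and \ref{deg} give case 3. Indeed, del Pezzo varieties of degree $3$ and $4$ are complete intersections, and those of degree $5$ are defined by the Pfaffians of a skew $5\times5$ matrix of linear forms.

Let $m=d+2$. A variety of degree at most $4$ which is not a quartic hypersurface is a cubic hypersurface, a complete intersection of two quadrics, or a possibly projected variety of minimal degree. All these have $d\ge m-1$. So we may assume $\deg Y\ge5$, and Theorem \ref{adj} leaves two possibilities:
\begin{itemize}
\item $Y$ is a Mukai variety;
\item the surface sections of $Y$ are birational to Enriques surfaces.
\end{itemize}

\section{The surface sections are K3 surfaces}

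Let $Y$ be a Mukai variety of degree $2g-2$. Let $\overline S$ be a very general surface section, $S$ its minimal resolution, and $C$ a general curve section of $\overline S$.

\begin{lemma}\label{dec}
Suppose that $L=D_1+D_2$ on $S$, with $h^0(D_i)\ge2$. Then a smooth model of $Y$ carries divisors $M_1,M_2$ without base points such that $h^0(M_i)\ge2$, $L-M_1-M_2$ is effective, and
\[
h^0(M_1)+h^0(M_2)\ge h^0(D_1)+h^0(D_2).
\]
\end{lemma}

\begin{proof}
Push the $D_i$ forward to $\overline S$, and write the moving part of $|D_1|$ as $jG$, with $G$ prime. If $j>1$ it is composed with a rational pencil. In any case $h^0(G)=h^0(D_1)-j+1$ and $h^0(H-G)\ge h^0(D_2)+j-1$. So we may assume $D_1=G$.

By Lemma \ref{proj}, $h^0(Y,H-G)\ge h^0(D_2)$. Write the moving part of this system on $Y$ as $j'G'$, with $G'$ prime and general. Then $h^0(Y,G')\ge h^0(D_2)-j'+1$. The curve $G'\cap\overline S$ is integral, and $h^0(\overline S,H-G')\ge h^0(G)+j'-1$. These sections extend to $Y$, again by Lemma \ref{proj}. Take for $M_1,M_2$ the moving parts of $|G'|$ and $|H-G'|$ on a resolution.
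\end{proof}

\begin{prop}\label{k3}
If $Y$ is connected by an irreducible system with $d=m-2$, then it is as in case 4 or 5 of Theorem \ref{main}.
\end{prop}

\begin{proof}
Theorem \ref{deg} gives $g\le10$. Since $L\cdot\ell=1$, Lemma \ref{dec} and (C1) show that $L$ is not a sum of two moving divisors on $S$. Lazarsfeld's argument \cite[\S1]{Laz} produces such a sum from any linear series on $C$ with negative Brill--Noether number. So $C$ has no such series.

\medskip
\noindent{\bf The case $g\le9$.}

If $g\le5$, then $C$, and hence $Y$, is a complete intersection. A canonical curve of genus $6$ with no $g^1_3$ or $g^2_5$ is a quadric section of a surface section of $\G(1,4)$, or of the cone over a curve section \cite{M1,Sch}. A canonical curve of genus $7$, $8$ or $9$ with respectively no $g^1_4$, $g^2_7$ or $g^1_5$ is a linear section of the spinor tenfold, of $\G(1,5)$ or of $LG(3,6)$ \cite{M1,M2}. We conclude by Lemma \ref{ext}.

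\medskip
\noindent{\bf The case $g=10$.}

By Lemma \ref{ext} it suffices to show that $\overline S$ is a linear section of the adjoint variety of $G_2$. We follow Mukai's method, which is carried out in \cite{BKM} for K3 surfaces of Picard number one.

Let $B$ be a $g^1_6$ on $C$. Both $B$ and $K_C-B$ have no base points. The Lazarsfeld--Mukai bundle $\cE$ sits in a sequence
\[
0\to H^0(B)^*\otimes\cO_S\to\cE\to K_C-B\to0 .
\]
It is globally generated, $\det\cE=L$, $H^0(\cE^*)=0$, and $V=H^0(\cE)$ has dimension $7$. Let $\mathcal K$ be the kernel of $\lambda\colon\bigwedge^2V\to H^0(L)$. It contains no non-zero decomposable element, since a subsheaf of $\cE$ of rank one with two sections would decompose $L$. As $\dim\G(1,6)=10$, we get $\dim\mathcal K=10$, and $\lambda$ is surjective. So $\cE$ maps $S$ onto a copy of $\overline S$ in $\G(1,6)\cap\PP^{10}$.

The series $|K_C-B|$ is a birational $g^4_{12}$, since $C$ has no $g^1_4$. Subtracting three general points and using the base point free pencil trick, we see that $H^0(K_C-B)\otimes H^0(K_C)\to H^0(2K_C-B)$ is surjective. So $V\otimes H^0(L)\to H^0(\cE\otimes L)$ is surjective, with kernel of dimension $77-43=34$. The map $\bigwedge^3V\to V\otimes H^0(L)$ induced by $\lambda$ lands in this kernel. Hence there is a non-zero $\varphi\in\bigwedge^3V$ all of whose contractions lie in $\mathcal K$.

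Outside the open orbit, every non-zero trivector in seven variables has a normal form in which some variable occurs in exactly one term \cite{CH}. It then has a non-zero decomposable contraction. So $\varphi$ is general, and its contractions cut out on $\G(1,6)$ the adjoint fivefold $M\subset\PP^{13}$ of $G_2$. Three further hyperplanes, coming from $\mathcal K$, cut out $\PP^{10}$. As $\deg M=18=\deg\overline S$, it remains to show that they meet $M$ properly.

The lines parametrized by $M$ cover a quadric $Q^5$, and those through a point form a plane pencil. For $0\ne v\in V$ let $M_v\subset M$ be the scheme of lines in the hyperplane $v=0$. It is the zero scheme of a section of the rank two tautological quotient, and is a threefold of degree $6$. By the Koszul complex, the linear forms vanishing on it are the decomposable ones $v\wedge w$.

Since $b_4(M)=1$, an irreducible threefold in $M$ has class $a[M_v]$. Its lines sweep out in $Q^5$, with multiplicity, $a$ times the hyperplane class. So $a$ is an integer, and if $a=1$ the threefold is some $M_v$. Two of our hyperplanes cut on $M$ a threefold of class $3[M_v]$. If it were not integral it would contain some $M_v$, and $\mathcal K$ would contain a decomposable element. So it is integral, and the third hyperplane meets it properly.
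\end{proof}

\section{The surface sections are Enriques surfaces}

\begin{example}\label{reye}
Let $Y$ be a general linear section of $\Sym^2\PP^3$ of dimension four. It is the quotient of a smooth complete intersection of two symmetric divisors of type $(1,1)$ in $\PP^3\times\PP^3$. The general fibres of the two projections are lines. They connect this double cover, because their classes span its space of curve classes. They give a single irreducible family on $Y$, and these are the only lines through a general point. So $Y$ is connected, with $d=2$ and $\mu=2$. By contrast, an irreducible family with $\mu=2$ on a threefold of degree greater than three comes from a quadric bundle, under the hypotheses of \cite{MP}.
\end{example}

\begin{prop}\label{enriques}
In the Enriques case of Theorem \ref{adj}, $Y$ is a linear section of a cone over $\Sym^2\PP^3$.
\end{prop}

\begin{proof}
Let $S$ be a general surface section of $Z$ and put $\deg Y=2g-2$. Let $\widetilde Z\to Z$ be the double cover defined by $K+dL$, with involution $\sigma$. Restricting to the surface sections we find $h^0(Z,L)=g+m-2$ and $h^0(\widetilde Z,L)=2g+m-2$. So there are $g$ independent anti-invariant sections, and $|L|$ is birational on $\widetilde Z$. As in Step 4 of Theorem \ref{adj}, its image $\widetilde Y$ is a Mukai variety. The cover is \'etale along $\ell$, so $\Sigma$ lifts to a transitive system on $\widetilde Y$. This system connects $\widetilde Y$, because the trace and the norm of a first integral would be constant.

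\smallskip
\noindent{\bf Step 1.} {\sl We have $g=6$, and $S$ has a half-fibre of degree $3$.}

Let $F$ be a half-fibre of an elliptic pencil on $S$, with $F\cdot L$ minimal. Then $(F\cdot L)^2\le2g-2$, and $F\cdot L\ge2$ because $|L|$ has no base points \cite{CD}.

Suppose $F\cdot L=2$. Then $F$ maps onto a line, which by Lemma \ref{linear} is the section of a linear space $\Lambda$ disjoint from $\ell$. Let $W\subset\widetilde Y$ be the surface section lying over $S$, and let $\widetilde F\subset W$ be the divisor corresponding to $F$. By Bertini's theorem $\widetilde F$ is the section of a divisor $G\subset\widetilde Y$ lying over $\Lambda$.

Now $\widetilde F$ moves in a pencil, whose general member is an integral quartic of geometric genus one. Such a curve is a complete intersection. So $H^1(W,\cO(-\widetilde F)(t))=0$ for all $t$, and by duality the same holds for $\cO(\widetilde F)$. Lemma \ref{lift} gives $h^0(\widetilde Y,G)\ge2$. As $G$ misses the general lines, we obtain a first integral, a contradiction.

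Therefore $F\cdot L\ge3$ and $\deg\widetilde Y\ge20$. By Theorem \ref{deg}, $\deg\widetilde Y=20$, so $g=6$ and $F\cdot L=3$. Moreover $\mu=2$, the system on $\widetilde Y$ has two components, and a very general fourfold section $T$ is connected.

\smallskip
\noindent{\bf Step 2.} {\sl There is a map to $\PP^3$ which contracts one of the two families.}

A general curve section of $\widetilde Y$ by invariant hyperplanes has genus $11$, and carries a $g^1_6$ induced by $F$. A canonical curve of genus $11$ has a $g^1_6$ if and only if its Koszul group $K_{5,1}$ is non-zero \cite{Gr,HR,Vo}. All curve sections of $\widetilde Y$ have the same Betti numbers. So the very general one has gonality at most $6$ too.

Let $\cE$ be the Lazarsfeld--Mukai bundle of a pencil of minimal degree on this curve, on the corresponding K3 surface. It is not simple, and $h^0(\cE)\ge8$. By \cite[Lemma 4.4]{DM} there is a sequence
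\[
0\to D_1\to\cE\to D_2\otimes\cI_\xi\to0,
\]
with $\xi$ finite and $h^0(D_i)\ge2$. Lemma \ref{dec} gives $M_1,M_2$ on an equivariant resolution of $\widetilde Y$, with $h^0(M_1)+h^0(M_2)\ge8$.

By (C1) each $M_i$ has positive degree on one of the families. As $M_1+M_2\le L$, it has degree one on this family and degree zero on the other. Its sections restrict injectively to $T$, since $M_i-L$ is negative on a covering family. By Lemma \ref{local}(ii), $h^0(M_i)=4$, and $|M_i|$ maps $T$ dominantly to $\PP^3$. We may assume $M_1\cdot L^{m-1}\le10$.

\smallskip
\noindent{\bf Step 3.} {\sl $T$ is a complete intersection of two divisors of type $(1,1)$ in $\PP^3\times\PP^3$.}

Let $x_0,\dots,x_3$ be a basis of $H^0(M_1)$, and put $y_i=\sigma x_i$ and $M=M_1+\sigma M_1$. The $x_i$ and the $y_i$ contract different families, so they map $T$ onto a fourfold $T'\subset\PP^3\times\PP^3$. By Lemma \ref{local}(i), $h^0(T,M)\le14$. Hence $T'$ lies on a pencil of bilinear forms. All of these are irreducible, since $T'$ dominates both factors.

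Their intersection has class $h_1^2+2h_1h_2+h_2^2$, where $h_1,h_2$ are the hyperplane classes. The class of $T'$ involves both $h_1^2$ and $h_2^2$. So any other component is a product of two surfaces. By bilinearity and irreducibility these are planes, say $x_0=0$ and $y_0=0$ after a change of bases. A form of the pencil then reads $x_0\,a(y)-y_0\,b(x)$, and $a(y)/y_0=b(x)/x_0$ is a first integral on $T$. This is impossible, so $T'$ is the whole intersection.

On the resolution of $T$ we now have $M^4\ge20$ and $M\cdot L^3\le20=L^4$. Thus equality holds in the Khovanskii--Teissier inequality $(M\cdot L^3)^4\ge M^4(L^4)^3$. For nef and big classes this implies proportionality \cite[Theorem D]{BFJ}. So $M\sim L$ there, and the products $x_iy_j$ span $H^0(T,H)$. That is, $T=T'$.

\smallskip
\noindent{\bf Step 4.} {\sl Conclusion.}

By Lemma \ref{proj}, the products $z_{ij}=x_iy_j$, with $y_j=\sigma x_j$, are linear forms on $\widetilde Y$. They satisfy $\sigma z_{ij}=\varepsilon z_{ji}$, with $\varepsilon=\pm1$. As at the end of the proof of Lemma \ref{ext}, $\widetilde Y$ is a cone, with vertex $\{z_{ij}=0\}$, over a linear section of $\PP^3\times\PP^3$ of codimension at most two.

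The forms $z_{ij}+z_{ji}$ span a space of dimension at least $8$, and there are only $6$ independent anti-invariant linear forms. So $\varepsilon=1$. The invariant forms have no common zero on the vertex, so the remaining coordinates $t_1,\dots,t_s$ of the cone can be chosen invariant. The six forms $z_{ij}-z_{ji}$ are then independent, and the linear relations among the $z_{ij}$ are symmetric.

The invariants of the Segre ring form the coordinate ring $R$ of $\Sym^2\PP^3$, generated by the $z_{ij}+z_{ji}$. Therefore $\bigoplus H^0(Z,kL)$ is the quotient of $R[t_1,\dots,t_s]$ by those linear relations. This proves the proposition, and completes the proof of Theorem \ref{main}.
\end{proof}

\end{document}
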